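# Sharp thresholds for geodesic lines in random subsets of hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Jonasson, Schramm and Tykesson proved that an isometry-invariant random closed subset of $\mathbb H^2$ contains a line with positive probability if it contains a fixed unit ball with probability close enough to 1. We determine the asymptotically exact threshold for balls of large radius $r$. It is $(3/\pi+o(1))e^{-r}$ in the plane, and in $\mathbb H^d$ the constant is the optimal density of invariant horoball packings. For small balls we determine the threshold up to one logarithm. We also extend their theorem on the critical Boolean model to every dimension, with two-sided visibility estimates for both the occupied and the vacant set.

## 1. Known and new results

Throughout, $d\ge2$ and $h=d-1$. We write $|xy|$ for distance in $\mathbb H^d$, $B(x,r)$ for the closed ball, and $S^t$ for the closed $t$-neighbourhood of a set $S$. The point $o$ is fixed. A *line* is a bi-infinite geodesic. *Invariant* means invariant in law under all isometries.

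The paper [BJST] has two main theorems, and we improve both. Our numbering follows its arXiv version.

### 1.1 General invariant sets

Define
$$p_d(r)=\sup\{\mathbf P[B(o,r)\subset Z]:\ Z\subset\mathbb H^d\text{ invariant, closed, a.s. containing no line}\}.$$

Theorem 1.1 of [BJST], which builds on [H, BLPS], says that $p_2(1)<1$. It follows that $p_2(r)\le p_2(1)$ for $r\geq1$, and a union bound gives $1-p_2(r)\ge cr^2$ for $r\leq 1$. Section 7 of [BJST] asks for the behaviour of $p_2(r)$ at both ends. I am not aware of better bounds in the later literature.

A *horoball packing* is a family of closed horoballs with disjoint interiors. Such a family is automatically locally finite. Following Bowen and Radin [BR], the *density* of an invariant random packing is the probability that it covers $o$. Let $\Delta_d$ be the supremum of these densities. The cusp of a non-uniform lattice shows that $\Delta_d>0$.

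**Theorem 1.** *For every $d\ge2$,*
$$\lim_{r\to\infty}e^{(d-1)r}p_d(r)=\Delta_d ,$$
*and $p_d(r)\ge\Delta_de^{-(d-1)r}$ for all $r>0$. In the plane, $p_2(r)\sim\frac3\pi e^{-r}$.*

Thus an exponentially small probability of containing a large ball already forces lines, with no assumption beyond invariance.

For small balls we use the Hausdorff content $\mathcal H^s_\infty(A)$. This is the infimum of $\sum\rho_i^s$ over covers of $A$ by balls of radii $\rho_i\le1$.

**Theorem 2.** *There is an absolute constant $c>0$ such that the following hold.*

*(a) Let $K\subset\mathbb H^2$ be an invariant random closed set. If $\mathbf E\,\mathcal H^s_\infty(K\cap B(o,1))\le c(1-s)$ for some $s\in(0,1)$, then with positive probability some line is disjoint from $K$.*

*(b) For all $d\ge 2$ and $0<r<1/3$,*
$$\frac{c\,r}{\log(1/r)}\le1-p_d(r)\le C_d\,r .$$

Conjecture 7.1 of [BJST] is the endpoint $s=1$ of (a), with length in place of content and a positive constant on the right. The corresponding form of (b) is $1-p_2(r)\ge cr$. This appears to be the intended content of their Conjecture 7.2, where the conjectured and the easy inequality seem to be interchanged. **I do not prove these endpoint statements.** Theorem 2 gives the correct exponent of $r$ but loses a logarithm.

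### 1.2 The Boolean model

Fix $R>0$, and let $X$ be a Poisson process of intensity $\lambda$ in $\mathbb H^d$. Let $Z$ be either the *occupied set* $X^R$ or the *vacant set*, which is the closure of its complement. Put
$$f(r)=\mathbf P[\text{a fixed segment of length $r$ lies in }Z],$$
$$V(r)=\mathbf P[\text{some segment of length $r$ starting at $o$ lies in }Z].$$

The following was known.

- For the vacant set, the critical intensity for rays is due to Kahane [K] for $d=2$ and to Lyons [L2] in general.
- For $d=2$, Theorem 1.2 of [BJST] shows that neither set contains a ray at its critical intensity. For $d\ge3$, the authors remark that their proof adapts to lines in the vacant set. They leave the occupied set open (Problem 7.8).
- For the vacant set in $d=2$, Tykesson and Calka [TC] found the order of $V(r)$, including $V(r)\asymp1/r$ at criticality. For the occupied set they obtained only lower bounds, and left the upper bounds open even in the plane [TC, §4.2].

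Related later work treats Hausdorff dimensions in the plane [Th], the mean visible volume [BHT], critical Poisson hyperplanes [BGR], and Shepp's covering problem on tori [Zh].

Let $\omega_h$ be the volume of the Euclidean unit ball in $\mathbb R^h$. For $0\le s\le2R$ set
$$\nu(s)=\omega_h\Big(\frac{\cosh^2R}{\cosh^2(s/2)}-1\Big)^{h/2},\qquad N(s)=\int_0^s\nu .$$
For the vacant set let $\alpha=\lambda\nu(0)$. For the occupied set let $\alpha>0$ be the solution of
$$\int_0^{2R}\lambda\nu(s)\,e^{\alpha s-\lambda N(s)}\,ds=1. \tag{1}$$

**Theorem 3.** *For every $d\ge2$, for both the occupied and the vacant set, and for $r\geq 1$,*
$$f(r)\asymp e^{-\alpha r},\qquad V(r)\asymp\Big(\int_0^re^{(\alpha-h)s}\,ds\Big)^{-1}.$$
*The constants are uniform for $\lambda$ in compact subsets of $(0,\infty)$. If $\alpha<h$, then $Z$ a.s. contains lines. If $\alpha\ge h$, then $Z$ a.s. contains no ray.*

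*There is a unique $\lambda_c$ at which $\alpha=h$. At $\lambda_c$ there are therefore no rays, and $V(r)\asymp1/r$. As $\lambda\to\lambda_c$ from the side where $\alpha<h$, the probability that $Z$ contains a ray from $o$ is of order $|\lambda-\lambda_c|$.*

This solves Problem 7.8 of [BJST] and, for balls of fixed radius, the problem left open in [TC].

## 2. Preliminaries

We use four standard facts of hyperbolic geometry. See [BH, III.H.1] for the local-to-global principle behind (G4). The angle at $x$ between $y$ and $z$ is written $\angle_x(y,z)$.

**(G1)** Let $a(\phi)=\operatorname{arcosh}(1/\sin(\phi/2))$, which decreases from $\infty$ to $0$ on $(0,\pi]$. If $\angle_x(y,z)\ge\phi$, then $x$ is within $a(\phi)$ of $[y,z]$. Hence $|xy|+|xz|-|yz|\le2a(\phi)$.

**(G2)** Given $c,\phi>0$, there are $\theta>0$ and $M>c$ such that the conditions $|px|\le c$, $|py|\geq M$, $|pz|\ge M$ and $\angle_p(y,z)\le\theta$ imply $\angle_x(y,z)\le\phi$.

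**(G3)** If $|xx'|\leq c$ and $|yy'|\le c$, then every $z\in[x,y]$ is within $C(c)(e^{-|zx|}+e^{-|zy|})$ of $[x',y']$.

**(G4)** Given $\theta>0$, there are $M_0,c_0$ with the following property. Suppose that $(x_i)_{i\in\mathbb Z}$ satisfies $|x_ix_{i+1}|\ge M_0$ and $\angle_{x_i}(x_{i-1},x_{i+1})\ge\theta$ for all $i$. Then there is a line on which the projections $z_i$ of the $x_i$ occur in order, tend to the two ends, and satisfy $|x_iz_i|\le c_0$.

Fix a torsion-free cocompact lattice $\Gamma$ of isometries of $\mathbb H^d$, which exists by [B]. Let $F_p$, $p\in\Gamma o$, be the closed Dirichlet cells. Write $F=F_o$, and choose $D$ with $F\subset B(o,D)$.

For a $\Gamma$-invariant random Borel set $A$, put $\operatorname{dens}A=\mathbf E\operatorname{vol}(A\cap F)/\operatorname{vol}F$. If $A$ is invariant under all isometries, this equals $\mathbf P[o\in A]$. For a random family $(A_p)$ whose law is invariant under the diagonal action of $\Gamma$, we have the mass transport identity
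$$\sum_p\mathbf E\operatorname{vol}(A_p\cap F)=\sum_p\mathbf E\operatorname{vol}(A_o\cap F_p)=\mathbf E\operatorname{vol}A_o. \tag{2}$$
Thus $\operatorname{dens}\bigcup A_p\le\mathbf E\operatorname{vol}A_o/\operatorname{vol}F$, with equality if the $A_p$ are disjoint.

## 3. The upper bound in Theorem 1

Fix $\varepsilon\in(0,1)$. Let $Z$ be invariant, closed and a.s. without lines. Set
$$S=\{x:B(x,r)\subset Z\},\qquad t=r-\varepsilon,\qquad S_p=S\cap F_p,$$
$$P=\{p\in\Gamma o:S_p\ne\emptyset\},\qquad\kappa=\mathbf P[o\in P].$$
The set $S$ is closed and $S^r\subset Z$. In this section, "for large $r$" always refers to a threshold that does not depend on $Z$.

We show that balls of radius $t$ about distant points of $S$ barely overlap. We deduce that passing from $S$ to $S^t$ multiplies density by essentially at least $e^{ht}$, and that $S^t$ approaches a horoball packing.

Call $p,q\in P$ *linked* if $\operatorname{dist}(S_p,S_q)\le2t$.

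**Lemma 4 (peeling).** *For every $\theta>0$ there is $M$ such that the following holds for large $r$. There is a.s. a function $\operatorname{rk}:P\to\mathbb N$, depending measurably and $\Gamma$-equivariantly on $S$, with this property: if $q,q'$ are linked to $p$, are at distance at least $M$ from $p$, and have rank at least $\operatorname{rk}p$, then $\angle_p(q,q')<\theta$.*

*Proof.* Take $M=M_0$ and $c_0$ from (G4) for the angle $\theta/2$. Call $q,q'$ a *witness pair* for $p$ if both are linked to $p$, both are at distance at least $M$ from $p$, and $\angle_p(q,q')\ge\theta$.

Let $P_0=P$, and let $P_{n+1}$ consist of the points of $P_n$ that have a witness pair in $P_n$. It suffices to show that $P_\infty=\bigcap P_n$ is empty, since we can then put $\operatorname{rk}p=\max\{n:p\in P_n\}$.

Suppose that $P_\infty\neq\emptyset$. Each point is linked to only finitely many others, so every point of $P_\infty$ has a witness pair in $P_\infty$. Any given direction at that point makes an angle of at least $\theta/2$ with one of the two witnesses. We can therefore build a bi-infinite sequence $(p_i)$ of successively linked points, with steps at least $M$ and angles at least $\theta/2$. Consider the line and the points $z_i$ given by (G4).

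Fix $i$, and choose $s\in S_{p_i}$ and $s'\in S_{p_{i+1}}$ with $|ss'|\le2t$. Then $[s,s']\subset S^t$, and $s,s'$ are within $c_0+D$ of $z_i,z_{i+1}$ respectively. By (G3) there is $c_1=c_1(\theta,\varepsilon)$ such that each point of $[z_i,z_{i+1}]$ is either within $\varepsilon$ of $[s,s']$ or within $c_1$ of $\{s,s'\}$.

If $r\ge c_1$, the whole line thus lies in $S^r\subset Z$. This is a contradiction. ∎

**Lemma 5 (small overlaps).** *For every $\eta>0$ there is $M$ such that, for large $r$, there is a $\Gamma$-equivariant family of sets $W_p\subset S_p^t$ satisfying*
$$\operatorname{vol}W_p\le\eta e^{ht}\operatorname{vol}F,\qquad S_p^t\cap S_q^t\subset W_p\cup W_q\ \text{ whenever }|pq|\ge M.$$

*Proof.* Choose $k$ large and $\theta$ small so that, for every $t$, each of the following sets has volume at most $\frac\eta2e^{ht}\operatorname{vol}F$:

- the ball $B(p,t-k)$;
- the part of $B(p,t+D)$ within angle $2\theta$ of a given direction at $p$.

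Apply Lemma 4 with this $\theta$, and enlarge $M$ so that $M-k-D>2a(\theta)$. For $p\in P$, define $W_p$ as the union of the sets $S_p^t\cap S_q^t$ over all $q\in P$ with $|pq|\ge M$ and $\operatorname{rk}q\ge\operatorname{rk}p$. The asserted inclusion is immediate.

Every $q$ that contributes to $W_p$ is linked to $p$. By Lemma 4, the directions of these points from $p$ are within $\theta$ of one another. If $y\in S_p^t\cap S_q^t$ for such a $q$, and $|py|>t-k$, then
$$|py|+|pq|-|qy|>(t-k)+M-(t+D)>2a(\theta).$$
So $\angle_p(y,q)<\theta$ by (G1). Hence $W_p$ lies in the union of two sets of the kinds listed above. ∎

We record three consequences, valid for large $r$ with $C=C(d)$.

Choose $\eta_0>0$ such that $\operatorname{vol}B(o,t)\ge2\eta_0e^{ht}\operatorname{vol}F$ for $t\ge1$, and apply Lemma 5 with $\eta_0$. The sets $S_p^t\setminus W_p$, $p\in P$, have volume at least $\eta_0e^{ht}\operatorname{vol}F$. They have bounded multiplicity, because two of them can meet only if $|pq|<M$. By (2),
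$$\kappa\le Ce^{-ht}. \tag{3}$$
Applying (2) to the balls $B(p,t-L+D)$, $p\in P$, now gives
$$\mathbf P[\operatorname{dist}(o,S)\le t-L]\le Ce^{-hL}\qquad(L\ge0). \tag{4}$$
Finally, for any $\eta$, the corresponding $M$, and any fixed point $x$,
$$\mathbf P\big[\operatorname{diam}(S\cap B(x,t))\ge M+2D\big]\le\operatorname{dens}\bigcup_pW_p\le C\eta. \tag{5}$$

**Lemma 6 (sharp expansion).** *For every $\eta>0$ and large $r$,*
$$\mathbf P[o\in S^t]\ge e^{ht}\big(\mathbf P[o\in S]-3\eta\kappa\big).$$

*Proof.* We push most of $S$ a distance $t$, injectively, away from suitably chosen centres.

*Constants.* Take $M$ and $W_p$ from Lemma 5. Choose $b>0$ so that the points of $F$ within $b$ of $\partial F$ have total volume at most $\eta\operatorname{vol}F$. Let $S_p^\circ$ be the set of points of $S_p$ at distance more than $b$ from $\partial F_p$.

Choose $\phi>0$ with $a(\pi-\phi)\le b/2$. Take $\theta',M'$ from (G2) for $D$ and $\phi$. Enlarge $M'$ so that Lemma 4 holds with $\theta',M'$. Order $P$ by the resulting rank, breaking ties with independent uniform labels. This rank need not be the one used to construct $W_p$.

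*Centres.* Let $J=\lceil1/\eta\rceil$, $M''=M'+M$ and $L_j=M''+jM$. Let $m_j(p)$ be the highest point of $P\cap B(p,L_j)$ in this order. Call $p\in P$ *$j$-far* if $m_j(p)\notin B(p,M'')$.

A $j$-far point is also $(j+1)$-far. So for each $p$ there is at most one $j$ for which $p$ is $(j+1)$-far but not $j$-far. We can therefore fix a deterministic $j\in\{1,\dots,J\}$ with
$$\mathbf P[o\in P\text{ and $o$ is $(j+1)$-far but not $j$-far}]\le\eta\kappa .$$
Call $p\in P$ *good* if it is $j$-far or is not $(j+1)$-far. Write $m(p)=m_j(p)$.

For good $p$ and $x\in S_p^\circ\setminus\{m(p)\}$, let $\Phi_p(x)$ be obtained by moving $x$ a distance $t$ directly away from $m(p)$. The map $\Phi_p$ is injective and takes values in $S_p^t$. At distance $\rho$ from $m(p)$, its Jacobian is
$$\big(\sinh(\rho+t)/\sinh\rho\big)^h\ge e^{ht}.$$

*Claim: if $p\ne p'$ are good and $|pp'|<M$, then $\Phi_p$ and $\Phi_{p'}$ have disjoint images.*

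Suppose that $\Phi_p(x)=\Phi_{p'}(x')=y$. By the definition of $S_p^\circ$, we have $|xx'|>b$.

Assume first that $p$ is not $(j+1)$-far. Then $m_{j+1}(p)\in B(p,M'')$. Both $B(p,L_j)$ and $B(p',L_j)$ contain $B(p,M'')$ and are contained in $B(p,L_{j+1})$. Hence $m(p)=m_{j+1}(p)=m(p')$, which forces $x=x'$, a contradiction. The same argument applies with $p$ and $p'$ exchanged.

So both points are $j$-far. Say that $p$ is the lower of the two. Then $m(p)$ and $m(p')$ have rank at least $\operatorname{rk}p$, and their distances from $p$ lie in $[M',L_{J+1}]$. Both are linked to $p$ once $2t\ge L_{J+1}+2D$. Lemma 4 and (G2) give $\angle_x(m(p),m(p'))\le\phi$, and therefore $\angle_x(y,m(p'))\ge\pi-\phi$.

By (G1), some $z\in[y,m(p')]$ has $|xz|\le b/2$. Since $|yx|=t$, the distance $|yz|$ differs from $t$ by at most $b/2$. But $x'$ is the point of $[y,m(p')]$ at distance $t$ from $y$. Thus $|xx'|\le b$. This contradiction proves the claim.

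By the claim and Lemma 5, the sets $A_p=\operatorname{im}\Phi_p\setminus W_p$, for good $p$, are pairwise disjoint subsets of $S^t$. Put $A_p=\emptyset$ for all other $p$. Accounting for the boundary layer, the points that are not good, and $W_o$, we get
$$\mathbf E\operatorname{vol}A_o\ge e^{ht}\big(\mathbf E\operatorname{vol}S_o-3\eta\kappa\operatorname{vol}F\big).$$
Now apply (2). ∎

**Passage to the limit.** Choose $r_n\to\infty$ and line-free invariant closed sets $Z_n$ such that
$$e^{hr_n}\,\mathbf P[B(o,r_n)\subset Z_n]\to\Lambda:=\limsup_{r\to\infty} e^{hr}p_d(r).$$
Let $S^{(n)}$ and $t_n$ be the corresponding $S$ and $t$. By Lemma 6 and (3),
$$\liminf_n\mathbf P[\operatorname{dist}(o,S^{(n)})\le t_n]\ge e^{-h\varepsilon}\Lambda. \tag{6}$$

Let $\mathcal E$ be the space of 1-Lipschitz functions on $\mathbb H^d$ with locally uniform convergence. It is locally compact and second countable, and the sets $\{u:|u(o)|\le L\}$ are compact. Consider the invariant random closed subsets
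$$\mathcal U_n=\{x\mapsto|xs|-t_n:\ s\in S^{(n)}\}\subset\mathcal E .$$
The space of closed subsets of $\mathcal E$ is compact and metrizable in the Fell topology. Passing to a subsequence and using Skorokhod's representation, we may assume that $\mathcal U_n\to\mathcal U$ a.s., where $\mathcal U$ is invariant. Convergence means that every $u\in\mathcal U$ is a limit of elements $u_n\in\mathcal U_n$, and that every subsequential limit of such elements lies in $\mathcal U$.

Since $t_n\to\infty$, every $u\in\mathcal U$ is a Busemann function, so $\{u\le0\}$ is a horoball. We check that these horoballs give a packing of the required density.

First, (4) and Fatou's lemma give $\mathbf P[u(o)<-L\text{ for some }u\in\mathcal U]\le Ce^{-hL}$. Thus the values $u(o)$ are a.s. bounded below. Since $\mathcal U$ is closed, for each ideal centre that occurs there is a largest horoball with that centre. We keep only these largest horoballs.

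Second, suppose that a fixed point $x$ is interior to two horoballs with different centres. Then $\operatorname{diam}(S^{(n)}\cap B(x,t_n))\to\infty$. By (5) and Fatou's lemma, this has probability at most $C\eta$ for every $\eta$, hence probability zero. Letting $x$ range over a countable dense set, we see that the horoballs a.s. form a packing.

Third, if $-L\le\operatorname{dist}(o,S^{(n)})-t_n\le0$ for infinitely many $n$, then by compactness some $u\in\mathcal U$ has $u(o)\le0$. By (4) and (6), the packing therefore has density at least $e^{-h\varepsilon}\Lambda-Ce^{-hL}$.

Letting $L\to\infty$ and then $\varepsilon\to0$ gives $\Lambda\le\Delta_d$.

## 4. The lower bound in Theorem 1, and the planar constant

We use the following consequence of (2). If $\Psi$ is an equivariant injection, defined on an invariant random set $U$, that multiplies volumes by at least $J$, then
$$\operatorname{dens}\Psi(U)\ge J\operatorname{dens}U. \tag{7}$$
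To see this, take $A_p=\Psi(U\cap\operatorname{int}F_p)$.

**The lower bound.** Take an invariant horoball packing of density $\delta$. Moving the interior points of each horoball a distance $s$ towards its centre multiplies volume by $e^{-hs}$. By (7), $o$ lies at depth at least $s$ in some horoball with probability at least $\delta e^{-hs}$.

Let $Z$ be the set of points at depth at least $\varepsilon$. It is a locally finite union of disjoint closed horoballs, so it is closed and contains no line. It contains $B(o,r)$ with probability at least $\delta e^{-h(r+\varepsilon)}$. Hence $p_d(r)\ge\Delta_de^{-hr}$.

**The value $\Delta_2=3/\pi$.** This is the classical horocycle packing constant [FT, Bö]. We include a proof for the invariant notion of density.

The Ford horodiscs cover area $1$ in the modular orbifold, which has area $\pi/3$. A Haar-random translate of the Ford packing thus gives $\Delta_2\ge3/\pi$.

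Conversely, take any invariant packing and one of its horodiscs $H$. Use upper half-plane coordinates in which $H=\{y\ge1\}$. The other horodiscs touch the real axis at points $x_i$ and have Euclidean diameters $\rho_i^2\le1$, where $|x_i-x_j|\ge\rho_i\rho_j$.

Define the *cell* of $H$ as the set of points whose signed distance to $H$ is strictly smaller than their signed distance to every other horodisc. Different cells are disjoint. In our coordinates, the cell consists of the points with $(x-x_i)^2+y^2>\rho_i^2$ for all $i$.

For each $i$ with $\rho_i^2>3/4$, put $w_i=(\rho_i^2-3/4)^{1/2}\le1/2$ and $I_i=(x_i-w_i,x_i+w_i)$. These intervals are disjoint. Indeed, Cauchy–Schwarz for the vectors $(w_i,\frac12,\frac1{\sqrt2})$ and $(\frac12,w_j,\frac1{\sqrt2})$ gives
$$\rho_i\rho_j\ge\tfrac12(w_i+w_j)+\tfrac12\ge w_i+w_j .$$

Let $g_i(x)=(\rho_i^2-(x-x_i)^2)^{1/2}$. For $|u|\le1$ we have
$$g_i(x_i+w_iu)^2=\tfrac34+w_i^2(1-u^2)\le1-u^2/4 .$$
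So the mean of $1/g_i$ over $I_i$ is at least $\frac12\int_{-1}^1(1-u^2/4)^{-1/2}du=\pi/3$. Let $\tau_i$ be the increasing bijection of $I_i$ for which $\tau_i'/g_i(\tau_i)$ is constant. That constant equals this mean.

For $y>1$ define
$$\Psi(x,y)=\begin{cases}\big(\tau_i(x),\ y\,g_i(\tau_i(x))\big),&x\in I_i,\\ \big(x,\ \sqrt3\,y/2\big),&x\notin\bigcup_i I_i.\end{cases}$$
This maps the interior of $H$ injectively into its cell. Its hyperbolic Jacobian is either $\tau_i'/g_i(\tau_i)$ or $2/\sqrt3$, and both are at least $\pi/3$.

The map does not depend on the choice of coordinates, which are unique up to $x\mapsto\pm x+\text{const}$. Applying it to every horodisc therefore gives an equivariant injection. By (7), the packing has density at most $3/\pi$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

**(a)** We use the embedded tree of [BJST, §2], but with long edges, and test only a thin set near each edge.

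Let $T\subset\mathbb H^2$ be the 3-regular tree with angles $2\pi/3$ and edge length $L=A/(1-s)$, where $A$ is a large absolute constant. The reflections in the perpendicular bisectors of the edges generate a group that acts simply transitively on the vertices.

By (G4), each bi-infinite simple path $\beta$ in $T$ determines a line $\ell_\beta$. For an edge $e$ of $\beta$, let $\sigma(\beta,e)$ be the segment of $\ell_\beta$ between the projections of the endpoints of $e$. These segments cover $\ell_\beta$. Let $\Sigma_e$ be the closure of $\bigcup_{\beta\ni e}\sigma(\beta,e)$. It lies within $c_0$ of $e$, so it is covered by $CL$ unit balls.

If $\beta$ and $\beta'$ agree for $n$ edges on each side of $e$, then (G3) shows that $\sigma(\beta',e)$ is within $Ce^{-n(L-2c_0)}\le Ce^{-nL/2}$ of $\ell_\beta$. Given $\rho\le1$, take $n=\lceil2L^{-1}\log(1/\rho)\rceil$. Then $\Sigma_e$ is within $C\rho$ of a union of
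$$4^n\le4\rho^{-3/L}\le4\rho^{s-1}$$
lines. So if $E$ is the intersection of $\Sigma_e$ with a unit ball, then
$$\operatorname{area}(E^\rho)\le C\rho^s\qquad(0<\rho\le1). \tag{8}$$

To bound $\mathbf P[K\cap E\ne\emptyset]$, we may assume by invariance that $E\subset B(o,1)$. Let $\gamma$ be an isometry, independent of $K$, chosen from normalized Haar measure on $\{\gamma:\gamma o\in B(o,1)\}$. For every $x$, the law of $\gamma x$ has density at most $C$ with respect to area.

Condition on $K$, and cover $K\cap B(o,2)$ by balls $B(x_i,\rho_i)$ with $\rho_i\le1$. If $\gamma K$ meets $E$, then $\gamma x_i\in E^{\rho_i}$ for some $i$. By (8), this has probability at most $C\sum\rho_i^s$. Since $\gamma K$ has the same law as $K$,
$$\mathbf P[K\cap E\ne\emptyset]\le C\,\mathbf E\,\mathcal H^s_\infty(K\cap B(o,2))\le C'c(1-s).$$
Consequently $\mathbf P[K\cap\Sigma_e\ne\emptyset]\le C''Ac<1/3$, provided that $c$ is small.

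Call $e$ *open* if $K\cap\Sigma_e=\emptyset$. Each edge is open with probability greater than $2/3$. We finish with a mass transport argument of the kind introduced in [H].

Suppose that a.s. there is no bi-infinite open simple path. Repeatedly delete all open edges that have an endpoint of open degree one. Every open edge is eventually deleted. When it is, let it send unit mass to that endpoint, splitting the mass equally if both endpoints qualify. Each vertex receives total mass at most 1. Mass transport gives $\frac32\mathbf P[e\text{ is open}]\le1$, a contradiction.

So with positive probability there is a bi-infinite open simple path $\beta$, and $\ell_\beta$ avoids $K$.

**(b)** For the lower bound we may assume that $d=2$, by intersecting with a plane through $o$. Suppose that $\mathbf P[B(o,r)\subset Z]=p$, and let $K$ be the closure of the complement of $Z$.

Cover $B(o,1)$ by $Cr^{-2}$ balls of radius $r/2$. Each meets $K$ with probability at most $1-p$. With $s=1-1/\log(1/r)$ we get
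$$\mathbf E\,\mathcal H^s_\infty(K\cap B(o,1))\le C(1-p)r^{s-2}=Ce\,(1-p)/r .$$
By (a), $Z$ contains a line with positive probability whenever $1-p\le c'r/\log(1/r)$.

For the upper bound, remove from $\mathbb H^d$ the open $r$-neighbourhood of $\bigcup_p\partial F_p$. Move the result by a Haar-random element of $\operatorname{Isom}(\mathbb H^d)/\Gamma$. This gives an invariant closed set with bounded components, which contains $B(o,r)$ with probability at least $1-C_dr$. ∎

## 6. Proof of Theorem 3

Constants may now depend on $d$, on $R$, and on a compact range of intensities.

The set $Z$ is a monotone function of $X$, and $Z\cap A$ is determined by $X\cap A^{R+1}$. We use the Harris–FKG inequality [LP, Theorem 20.4]: events for a Poisson process that are all increasing, or all decreasing, are positively correlated.

### 6.1 A fixed segment

This subsection carries the computation of [BJST, §4] over to dimension $d$.

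The tube of radius $y$ about a line has volume $\omega_h\sinh^hy$ per unit length. A ball centred at distance $y<R$ from the line cuts out an interval of length $l$, where $\cosh R=\cosh y\,\cosh(l/2)$. So these intervals form a stationary Poisson process on the line, and those longer than $s$ have intensity $\lambda\nu(s)$.

For the vacant set it follows that $f(r)=f(0)e^{-\alpha r}$.

For the occupied set, let $\tau$ be the smallest right endpoint of an interval containing $0$, if there is such an interval. It has the defective density $\lambda\nu(s)e^{-\lambda N(s)}$ on $(0,2R)$. Given $\tau=s$, the intervals with right endpoint greater than $s$ keep their original Poisson law. Hence
$$f(r)=\int_0^{2R}f(r-s)\,\lambda\nu(s)e^{-\lambda N(s)}\,ds\qquad(r\ge2R).$$
By (1), the function $G(r)=e^{\alpha r}f(r)$ satisfies $G(r)=\mathbf E\,G(r-\xi)$ for $r\ge 2R$, where $\xi$ is a random variable in $(0,2R)$. Iterating until the argument falls below $2R$ gives $f(2R)\le G\le e^{2R\alpha}$. Thus $f(r)\asymp e^{-\alpha r}$ for all $r\geq 0$.

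Let $J(\alpha,\lambda)$ be the left side of (1). Then $J(0,\lambda)<1$, $\partial_\alpha J>0$, and $J\to\infty$ as $\alpha\to\infty$. So (1) has a unique root. Integration by parts gives
$$J-1=e^{2R\alpha-\lambda N(2R)}\Big(\alpha\int_0^{2R}e^{-\alpha(2R-s)+\lambda(N(2R)-N(s))}\,ds-1\Big).$$
Therefore $\partial_\lambda J>0$ wherever $J=1$, and $\alpha(\lambda)$ is smooth with negative derivative. For fixed $\alpha>0$, we have $J<1$ for small $\lambda$ and $J>1$ for large $\lambda$.

For both sets, then, there is a unique $\lambda_c$ with $\alpha=h$, and $|\alpha-h|\asymp|\lambda-\lambda_c|$ near it.

### 6.2 All segments in a tube

Let $g(x)=R-\operatorname{dist}(x,X)$ for the occupied set, and $g(x)=\operatorname{dist}(x,X)-R$ for the vacant set. In both cases truncate $g$ to $[-1,1]$. Then $g$ is 1-Lipschitz and monotone in $X$, its restriction to $A$ is determined by $X\cap A^{R+1}$, and
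$$\{g>0\}\subset Z\subset\{g\ge0\}.$$

For a unit segment $I$ and $0<\varepsilon\le1/2$, we claim that
$$\mathbf P\big[\,|\min_Ig|\le\varepsilon\,\big]\le C\varepsilon. \tag{9}$$

For the vacant set, this event requires a point of $X$ in a shell of volume $O(\varepsilon)$ around $I$.

For the occupied set, let $x$ maximize $\operatorname{dist}(\cdot,X)$ on $I$. The distance to a single point has no local maximum along a geodesic. So either $x$ is an endpoint of $I$, or $x$ has two nearest points in $X$. The first case contributes $O(\varepsilon)$ to (9). In the second case, some point of a fixed $\varepsilon$-net of $I$ has two points of $X$ at distances in $[R-2\varepsilon,R+2\varepsilon]$. This has probability $O(\varepsilon^{-1}\varepsilon^2)$, which proves (9).

The next lemma is the higher-dimensional substitute for [BJST, Lemma 3.2]. We keep their summation along the tube, and use (9) in place of their planar topological argument.

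**Lemma 7.** *The probability that $Z$ contains a segment from $B(x,2)$ to $B(y,2)$ is at most $Ce^{-\alpha|xy|}$.*

*Proof.* Let $I_1,\dots,I_n$ be consecutive unit segments on a line. Put $\mu_j=\min_{I_j}g$ and $w_j=e^{-j}+e^{-(n+1-j)}$. Let $E$ be the event that $\mu_j\ge-\varepsilon w_j$ for all $j$. Let $E_j$ be the same event with the conditions on $\mu_i$, $|i-j|\le2R+4$, omitted.

The event $E_j$ is independent of $\mu_j$, and Harris–FKG gives $\mathbf P[E]\ge f(4R+9)\,\mathbf P[E_j]$. By (9), the $\mu_j$ have no atom at zero, so $f(n)=\mathbf P[\text{all }\mu_j\ge0]$. Therefore
$$\mathbf P[E]-f(n)\le\sum_j\mathbf P[-\varepsilon w_j\le\mu_j<0]\;\mathbf P[E_j]\le C\varepsilon\,\mathbf P[E].$$
Fix $\varepsilon$ so small that this gives $\mathbf P[E]\le2f(n)$ for every $n$.

Now suppose that $Z$ contains a segment from $B(x,2)$ to $B(y,2)$. By (G3), $g(z)\ge-C(e^{-|zx|}+e^{-|zy|})$ for all $z\in[x,y]$. So $E$ holds on a fixed subsegment of integer length, obtained by removing a bounded length from each end of $[x,y]$. The lemma follows, the case of bounded $|xy|$ being trivial. ∎

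### 6.3 The upper bound on visibility

Let $V^*(r)\ge V(r)$ be the probability that $Z$ contains a segment of length $r$ starting in $B(o,1)$. We prove that
$$V^*(r)\le C\Big(\int_0^re^{(\alpha-h)s}\,ds\Big)^{-1}\qquad(r\geq 1). \tag{10}$$
When $\alpha\ge h$, the right side tends to zero. Covering $\mathbb H^d$ by countably many unit balls then shows that there are a.s. no rays.

The argument is modelled on conductance bounds for percolation on trees [L1], with Harris–FKG replacing independence between branches. Positive association also plays a role in [Zh].

Put $k=2R+6$. Choose nested finite partitions $\mathcal Q_n$ of the ideal boundary into at most $Ce^{hnk}$ cells, each of angular diameter at most $e^{-nk}$ as seen from $o$. Radial projections of dyadic subdivisions of the surface of a cube will do. Regard the cells as the vertices of a forest.

For $v\in\mathcal Q_n$, let $A_v$ be the event that $Z$ contains the initial segment of length $nk$ of some ray from $B(o,1)$ to $\overline v$. Let $\mathcal F_n$ be generated by $X\cap B(o,nk+R+2)$. These events have three properties.

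1. $A_v\in\mathcal F_n$, and $A_w\subset A_v$ for every child $w$ of $v$.

2. $m_n:=\sum_{v\in\mathcal Q_n}\mathbf P[A_v]\le Ce^{(h-\alpha)nk}$. Indeed, all the segments defining $A_v$ end within distance 2 of one point at distance $nk$ from $o$, so Lemma 7 applies.

3. There is $q\in(0,1)$ such that, given $\mathcal F_n$, with probability at least $q$ no child $w$ of $v$ has $A_w$. Indeed, at time $(n+1)k$ the rays from $B(o,1)$ to $\overline v$ lie in a set of bounded diameter, at distance at least $(n+1)k-1$ from $o$. The event that $Z$ misses this set is independent of $\mathcal F_n$, and its probability is bounded below.

Fix a level $n_*\ge1$. For $v\in\mathcal Q_n$ with $n\le n_*$, let $H_v$ be the event that $A_w$ holds for some $w\subset v$ in $\mathcal Q_{n_*}$. Define
$$\ell_v=-\log\mathbf P[H_v^c\mid\mathcal F_n]\in[0,\infty].$$
This vanishes off $A_v$. For $n<n_*$, let $Y_v$ be the sum of $\ell_w$ over the children of $v$, and let $y_v=\mathbf E[Y_v\mid\mathcal F_n]$.

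Apply Harris–FKG to the Poisson process outside the ball that generates $\mathcal F_{n+1}$. This gives
$$\mathbf P[H_v^c\mid\mathcal F_{n+1}]\ge\prod_{w\text{ child of }v}\mathbf P[H_w^c\mid\mathcal F_{n+1}]=e^{-Y_v}.$$
By property 3, the law of $Y_v$ given $\mathcal F_n$ has an atom of mass at least $q$ at zero. Jensen's inequality, applied to the remaining mass $1-q$, gives
$$\ell_v\le\psi(y_v),\qquad\psi(y)=-\log\big(q+(1-q)e^{-y/(1-q)}\big).$$

The function $1/\psi(y)-1/y$ is continuous and positive on $(0,\infty)$. It tends to $q/(2(1-q))$ at zero and to $1/\log(1/q)$ at infinity. So it is bounded below by some $\beta>0$, and
$$\ell_v\le\mathbf 1_{A_v}\,\frac{y_v}{1+\beta y_v},$$
where the fraction is $1/\beta$ if $y_v=\infty$.

Let $b_n=\sum_{v\in\mathcal Q_n}\mathbf E\,\ell_v$. Then $b_{n_*-1}\le m_{n_*-1}/\beta$. For $n<n_*-1$ we have $\sum_v\mathbf E[\mathbf 1_{A_v}y_v]=b_{n+1}$. Apply Jensen's inequality to the concave function $y/(1+\beta y)$ and the average $m_n^{-1}\sum_v\mathbf E[\mathbf 1_{A_v}\,\cdot\,]$. This gives
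$$b_n\le\frac{b_{n+1}}{1+\beta b_{n+1}/m_n},\qquad\text{that is,}\qquad\frac1{b_n}\ge\frac1{b_{n+1}}+\frac\beta{m_n}.$$
Summing over $n$, we obtain
$$V^*(n_*k)\le\sum_{v\in\mathcal Q_0}\mathbf E[1-e^{-\ell_v}]\le b_0\le\Big(\beta\sum_{n<n_*}m_n^{-1}\Big)^{-1}.$$
Taking $n_*=\lfloor r/k\rfloor$ and using property 2 proves (10) for $r\ge k$. For $1\le r<k$ it is trivial.

### 6.4 The lower bound, and existence of lines

Here we use the second moment method, as in [BJST].

Let $\gamma_u$ be the ray from $o$ in direction $u$, and put $s(u,u')=\log(\pi/\angle(u,u'))$. For independent uniform directions, $\mathbf P[s>x]\le Ce^{-hx}$. For any fixed $C_1$, there is $C$ such that the part of $\gamma_{u'}$ after time $s(u,u')+C$ is at distance more than $C_1$ from $\gamma_u$. By independence at distances greater than $2R+2$,
$$\mathbf P\big[\gamma_u[0,r]\cup\gamma_{u'}[0,r]\subset Z\big]\le Cf(r)^2e^{\alpha\min(s(u,u'),\,r)}.$$
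Let $Y$ be the normalized measure of $\{u:\gamma_u[0,r]\subset Z\}$. For $r\ge1$, integration gives
$$\frac1{V(r)}\le\frac{\mathbf EY^2}{(\mathbf EY)^2}\le C\Big(1+\alpha\int_0^re^{(\alpha-h)x}\,dx\Big)\le C'\int_0^re^{(\alpha-h)x}\,dx .$$
Together with (10), this proves the estimate for $V$.

By compactness, the probability of a ray from $o$ is $\lim_{r\to\infty}V(r)$. When $\alpha<h$, it is therefore of order $h-\alpha$, which is of order $|\lambda-\lambda_c|$ near $\lambda_c$.

It remains to find lines when $\alpha<h$. Let $U$ be a cap of directions of angular radius $\pi/8$. For $u\in U$ and $v\in-U$, put $\sigma(u,v)=[\gamma_u(r),\gamma_v(r)]$. By (G1), this segment passes within distance 1 of $o$ and has length between $2r-2$ and $2r$. Split it at its point nearest to $o$. By convexity of the distance function, the two halves stay within distance 1 of $\gamma_u$ and $\gamma_v$ respectively.

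Take a second pair $(u',v')$. From the two halves of $\sigma(u',v')$, delete initial pieces of lengths $s(u,u')+C$ and $s(v,v')+C$ respectively. For a suitable $C$, at most two segments remain, and they are at distance more than $2R+2$ from each other and from $\sigma(u,v)$. Hence
$$\mathbf P[\sigma(u,v)\cup\sigma(u',v')\subset Z]\le Ce^{-4\alpha r}\,e^{\alpha s(u,u')+\alpha s(v,v')}.$$
The last factor is integrable because $\alpha<h$. Also $\mathbf P[\sigma(u,v)\subset Z]\geq ce^{-2\alpha r}$.

The second moment method now shows that $Z$ contains some $\sigma(u,v)$ with probability bounded below uniformly in $r$. With positive probability this happens for infinitely many integers $r$. A subsequence of these segments then converges to a line, which lies in $Z$ because $Z$ is closed. Containing a line is an isometry-invariant event, so by ergodicity of the Poisson process it has probability one. ∎

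## References

- [B] A. Borel, *Compact Clifford–Klein forms of symmetric spaces*, Topology 2 (1963).
- [BGR] T. Bühler, A. Gusakova, K. Recke, *Critical Poisson hyperplane percolation in hyperbolic space has no unbounded cells*, arXiv:2512.19425.
- [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- [BHT] T. Bühler, D. Hug, C. Thäle, *Visibility and intersection density for Boolean models in hyperbolic space*, arXiv:2501.13447.
- [BJST] I. Benjamini, J. Jonasson, O. Schramm, J. Tykesson, *Visibility to infinity in the hyperbolic plane, despite obstacles*, ALEA 6 (2009), 323–342; arXiv:0807.3308.
- [BLPS] I. Benjamini, R. Lyons, Y. Peres, O. Schramm, *Group-invariant percolation on graphs*, Geom. Funct. Anal. 9 (1999), 29–66.
- [Bö] K. Böröczky, *Packing of spheres in spaces of constant curvature*, Acta Math. Acad. Sci. Hungar. 32 (1978).
- [BR] L. Bowen, C. Radin, *Optimally dense packings of hyperbolic space*, arXiv:math/0211417.
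- [FT] L. Fejes Tóth, *Über die dichteste Horozyklenlagerung*, Acta Math. Acad. Sci. Hungar. 5 (1954).
- [H] O. Häggström, *Infinite clusters in dependent automorphism invariant percolation on trees*, Ann. Probab. 25 (1997), 1423–1436.
- [K] J.-P. Kahane, *Recouvrements aléatoires et théorie du potentiel*, Colloq. Math. 60/61 (1990), 387–411.
- [L1] R. Lyons, *Random walks, capacity and percolation on trees*, Ann. Probab. 20 (1992).
- [L2] R. Lyons, *Diffusions and random shadows in negatively curved manifolds*, J. Funct. Anal. 138 (1996), 426–448.
- [LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
- [TC] J. Tykesson, P. Calka, *Asymptotics of visibility in the hyperbolic plane*, Adv. Appl. Probab. 45 (2013), 332–350; arXiv:1012.5220.
- [Th] C. Thäle, *Hausdorff dimension of visible sets for well-behaved continuum percolation in the hyperbolic plane*, Braz. J. Probab. Stat. 28 (2014), 73–82.
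- [Zh] Y. Zhou, *The higher-dimensional Shepp problem: an exact criterion for random ball coverings of tori*, arXiv:2609.02156.
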